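# Tight bounds for moving tokens along free paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cooper, Maaz, Mouawad and Nishimura proved that rearranging unlabelled tokens on a graph or digraph is fixed-parameter tractable in the number ℓ of moves. They left both labelled problems open for the number k of tokens. We solve the unlabelled problems in time $4^d n^{O(1)}$, where $d$ is the number of misplaced tokens, and show that the base 4 is optimal under the Set Cover Conjecture. We solve the labelled undirected problem in time $2^{O(k\log k)}(n+m)$, show that this is optimal under ETH, and rule out polynomial kernels unless NP ⊆ coNP/poly. Finally, we prove that the labelled directed problem is W[1]-hard in $k+\ell$, even on acyclic digraphs.

## 1. Introduction

There are $k$ tokens on distinct vertices of a graph or digraph $G$ with $n$ vertices and $m$ edges. A *move* slides one token along a (directed) path that contains no other token. The question is whether a target configuration can be reached in at most $\ell$ moves. We write opt for the minimum number of moves.

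In the *unlabelled* problems, the occupied set $S$ must become a given set $T$, and we put $d=|S\setminus T|$. Note that $d\le\min(k,\mathrm{opt})$. In the *labelled* problems, each token has its own target. Following [7], the four problems are called UUTM, UDTM, LUTM and LDTM (Unlabelled/Labelled, Undirected/Directed Token Moving).

### Previous results

Călinescu, Dumitrescu and Pach [6] proved NP-hardness, even on grids.

The main algorithmic theorems of Cooper, Maaz, Mouawad and Nishimura [7] say that UUTM and UDTM are FPT in $\ell$. Their undirected algorithm enumerates partitions of $S\triangle T$, so it is implicitly FPT in $d$. Their directed algorithm enumerates labelled forests on up to $\ell+d$ vertices. Neither enumeration is single-exponential. They also give $O(k)$-vertex kernels for the unlabelled problems, and prove the labelled problems W[1]-hard in $\ell$ using an unbounded number of tokens. They list LUTM and LDTM parameterized by $k$ as open.

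Eiben, Ganian, Kanj and Ramanujan [10] later proved that LUTM is FPT in $k$, even if some tokens have no target. They reduce to topological minor testing, using a cubic algorithm whose parameter dependence is only stated to be computable. Bousquet, El Sabeh, Mouawad and Nishimura [5] show tractability in $k$ for an undirected variant in which each token moves at most once. To our knowledge, LDTM parameterized by $k$ has remained open.

### New results

**Theorem 1.** UDTM and UUTM can be solved in time $4^d n^{O(1)}$. Under the Set Cover Conjecture, UUTM has no $(4-\varepsilon)^\ell n^{O(1)}$ algorithm for any $\varepsilon>0$.

Thus 4 is the optimal base for both $d$ and $\ell$.

**Theorem 2.**

- (a) LUTM can be solved in time $2^{O(k\log k)}(n+m)$, even if some tokens have no target.
- (b) Under the Exponential Time Hypothesis (ETH), LUTM has no $2^{o(k\log k)}n^{O(1)}$ algorithm, even on instances with $n,\ell=O(k)$.
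- (c) LUTM has no polynomial kernel in $k+\ell$ unless NP ⊆ coNP/poly.

**Theorem 3.** LDTM is W[1]-hard in $k+\ell$, even on acyclic digraphs. Under ETH it has no $f(k)\,n^{o(k/\log k)}$ algorithm for any computable $f$.

Exhaustive search solves LDTM in time $n^{O(k)}$, so the exponent in Theorem 3 is optimal up to a logarithmic factor.

Section 2 proves Theorem 1, and Section 3 proves Theorem 2(a). Section 4 gives a tool for prescribing the order of moves. Sections 5–7 use it to prove the remaining lower bounds.

## 2. Unlabelled tokens

Replace each undirected edge by two opposite arcs. A *flow* assigns a nonnegative integer to each arc. Its *divergence* at a vertex is the outflow minus the inflow. Let $c(f)$ be the number of vertices of $T$ that have positive inflow under $f$.

**Lemma 4.** opt is the minimum of $c(f)$ over all flows $f$ with divergence $\mathbf 1_S-\mathbf 1_T$.

*Proof.* The paths of a solution add up to such a flow $f$. A vertex of $T$ with positive inflow is free at some moment, so some move ends there. Hence the solution has at least $c(f)$ moves.

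Conversely, take such a flow and cancel its directed cycles. If $f=0$, then $S=T$. Otherwise some vertex $t$ has positive inflow and no outflow. By the divergence condition, $t\in T\setminus S$ and its inflow is 1.

Walk backwards from $t$ along arcs with positive flow until the first vertex $s\in S$. This is possible because the support is acyclic and every vertex outside $S$ with outflow also has inflow. Move the token from $s$ to $t$, and subtract this path from $f$. The result is a flow for the new configuration, and $t$ no longer has inflow. Induction on $c(f)$ finishes the proof. ∎

In particular, we recover a fact from [6]: in a connected undirected graph, $k$ moves take any $k$-set to any other.

### The algorithm

By Lemma 4, we have an uncapacitated fixed-charge flow problem with $2d$ terminals. We apply the send-and-split recurrence of Erickson, Monma and Veinott [11], and include its proof.

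Split each vertex $v$ into an arc $v^-v^+$, of cost 1 if $v\in T$ and 0 otherwise. Replace each original arc $uv$ by $u^+v^-$, of cost 0. Then $c(f)$ is the total cost of the support of $f$. Let $Z=\{v^+:v\in S\triangle T\}$, with $b(v^+)=1$ for $v\in S\setminus T$ and $b(v^+)=-1$ for $v\in T\setminus S$.

For nonempty $Y\subseteq Z$, a *$(Y,v)$-flow* is a flow with divergence $b\mathbf 1_Y-b(Y)\mathbf 1_v$. Let $F(Y,v)$ be its minimum cost. Then $\mathrm{opt}=F(Z,v)$ for any $v$, assuming $d>0$.

Let $\delta_Y(u,v)$ be $\mathrm{dist}(u,v)$, $\mathrm{dist}(v,u)$ or 0, according as $b(Y)$ is positive, negative or zero. Distances refer to the arc costs. Then $F(\{z\},v)=\delta_{\{z\}}(z,v)$, and for $|Y|\ge2$,

$$F(Y,v)=\min_{u}\ \min_{\emptyset\ne Y'\subsetneq Y}\ \bigl(F(Y',u)+F(Y\setminus Y',u)+\delta_Y(u,v)\bigr).\tag{1}$$

The inequality "≤" follows by adding flows.

For "≥", first suppose that $v\in Y$ or $b(Y)=0$. Choose $u\in Y$, with $u=v$ in the first case, and take $Y'=\{u\}$. The $(Y\setminus\{u\},u)$-flows are exactly the $(Y,v)$-flows, and the other two terms vanish.

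Otherwise, take an optimal $(Y,v)$-flow with inclusion-minimal support. The underlying undirected graph of the support is a forest, since one could push flow around any cycle until an arc empties. Root the tree containing $v$ at $v$. All its other leaves lie in $Y$.

Descend from $v$ to the first vertex $u$ that lies in $Y$ or has at least two children. The path between $u$ and $v$ carries $|b(Y)|$ units in one direction, so it costs at least $\delta_Y(u,v)$. Deleting it leaves a $(Y,u)$-flow. If $u\in Y$, take $Y'=\{u\}$ as before. If not, let $Y'$ be the elements of $Y$ in one branch below $u$. This branch is a $(Y',u)$-flow, and the remaining arcs form a $(Y\setminus Y',u)$-flow. This proves (1).

Evaluate (1) in order of increasing $|Y|$. For each cardinality and each $u$, the inner minimum is a min-sum subset convolution with values in $\{0,\dots,k,\infty\}$. It can be computed in time $2^{|Z|}n^{O(1)}$ [1]. Since $|Z|=2d$, the total time is $4^dn^{O(1)}$.

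### The lower bound

The Set Cover Conjecture [8] implies that Set Cover on $N$ elements cannot be solved in time $(2-\varepsilon)^N$ times a polynomial in the input size.

Take an instance with budget $t\le N$, and fix a constant $p$. We first use the powering trick of [8]. Add fewer than $p$ new elements, each in its own singleton set, and raise $t$ accordingly, so that $p\mid t$. Duplicate an element if necessary to make $N$ even. Let $\mathcal F$ consist of all unions of at most $p$ sets. The question is now whether $t/p$ members of $\mathcal F$ cover the universe.

Split the universe into halves $U_1,U_2$. Take the incidence graph of $\mathcal F$ and add a hub adjacent to all of $\mathcal F$. Put $S=U_1\cup\mathcal F$ and $T=U_2\cup\mathcal F$.

In any flow as in Lemma 4, every element is incident with an arc of the support. Hence the members of $\mathcal F$ with positive inflow form a cover. Conversely, given a cover, we can route $U_1$ to the hub and the hub to $U_2$ through its members. So opt equals $N/2$ plus the minimum size of a cover.

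Set $\ell=N/2+t/p\le(1/2+1/p)N$. For large $p$ we have $(4-\varepsilon)^{1/2+1/p}<2$. This proves Theorem 1. ∎

## 3. The algorithm for labelled tokens

Components can be treated separately, so assume that $G$ is connected and $k\ge2$. Let $Z$ be the set of sources and targets, which we call *terminals*. Thus $|Z|\le2k$. A *stop* of a solution is a vertex where some move ends. When modifying solutions, we may let a move follow a walk that avoids the other tokens, since the walk can be shortened to a path.

Given a set $X$ of $k^{O(1)}$ vertices, we can find a shortest solution with all stops in $X\cup Z$ in time $k^{O(k)}(n+m)$. Indeed, run breadth-first search on the at most $|X\cup Z|^k$ configurations, with one search of $G$ per configuration and token. It therefore suffices to list $k^{O(k)}$ such sets $X$, one of which accommodates an optimal solution.

### Two lemmas

The first lemma is a weak form of the classical dichotomy between many leaves and long paths [13].

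**Lemma 5.** Given a connected graph $H$ and $L\ge2$, one can find one of the following in time $L^{O(1)}(|V(H)|+|E(H)|)$:

- a spanning tree with at least $L$ leaves;
- a set $K$ of $O(L^3)$ vertices such that $H-K$ consists of $O(L^4)$ paths, all of whose vertices have degree 2 in $H$.

*Proof.* If some vertex has degree at least $L$, extend its star to a spanning tree. If $L$ vertices have degree 1, take any spanning tree.

Otherwise, every ball of radius 2 has at most $L^2$ vertices. If there are $L^3$ vertices of degree at least 3, greedily choose $L$ of them at pairwise distance at least 3. Their stars are disjoint and extend to a spanning tree, which has more than $L$ leaves.

In the remaining case, let $K$ consist of all vertices of degree other than 2 and one arbitrary vertex. Every component of $H-K$ is a path attached to $K$, so there are at most $L|K|$ components. ∎

A *corridor* is a path $v_1\dots v_r$ in $G-Z$, together with neighbours $v_0$ of $v_1$ and $v_{r+1}$ of $v_r$ off the path, such that
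$$N(v_i)\subseteq\{v_{i-1},v_{i+1}\}\cup Z\qquad(1\le i\le r).$$
Terminals may have many neighbours in a corridor. Let $Z(i,j)$ be the set of terminals with a neighbour among $v_{i+1},\dots,v_{j-1}$.

**Lemma 6.** Let $0\le i<j'<j\le r$. Suppose that $v_j$ is a stop of a solution, that none of $v_{i+1},\dots,v_{j-1}$ is a stop, and that $Z(i,j')=Z(i,j)$. Then replacing $v_j$ by $v_{j'}$ in every configuration gives a solution of the same length.

*Proof.* The set $I=\{v_{i+1},\dots,v_{j-1}\}$ is never occupied in the original solution. A move that starts or ends at $v_j$ can therefore be extended to $v_{j'}$. Other moves made while $v_j$ is free are unchanged.

Consider the path of a move made while another token occupies $v_j$. Each maximal subpath in $I$ connects two distinct vertices of $\{v_i\}\cup Z(i,j)$. At least one of them lies in $Z(i,j)=Z(i,j')$, so the path $v_{i+1}\dots v_{j'-1}$ is nonempty. Both vertices have a neighbour on this path, and we reroute through it. ∎

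Given disjoint corridors, apply Lemma 6 for as long as possible. This terminates because the indices of the stops decrease. Call the resulting solution *packed*.

In a packed solution, let $v_j$ be a stop and let $v_i$ be the preceding stop along its corridor, with $i=0$ if there is none. Then $j$ is the least index above $i$ that gives the set $Z(i,j)$. These sets increase with $j$, so

$$j\text{ is determined by }i\text{ and the number }|Z(i,j)|\in\{0,\dots,2k\}.\tag{2}$$

Now apply Lemma 5 to $G$ with $L=2k$.

### Case 1: the lemma returns a set $K$

Add $Z$ to $K$. The components of $G-K$ are then $k^{O(1)}$ corridors whose vertices have degree 2 in $G$.

We claim that $\mathrm{opt}\le k^{O(1)}$ if a solution exists. Obtain $G'$ by shortening every corridor with more than $k$ vertices to $k$ vertices. (Degree-2 paths are also shortened in [10]; here we need only preserve solvability.)

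Split a solution in $G$ into single-edge steps and simulate it in $G'$. We maintain the same positions outside the shortened corridors, and the same sequence of tokens within each of them. Steps inside such a corridor are ignored. When a token enters, at most $k-1$ tokens are inside, and we first push them to the far end. When a token leaves, it is the one nearest to the relevant end. Thus the instance on $G'$ is solvable.

Kornhauser, Miller and Spirakis [14] proved that any reachable configuration on an $N$-vertex graph can be reached in $O(N^3)$ single-edge steps. Since $G$ is a subdivision of $G'$, each step in $G'$ is one move in $G$. As $G'$ has $k^{O(1)}$ vertices, the claim follows.

Only the end vertices of these corridors can have terminal neighbours. So consecutive stops of a packed solution satisfy $j\le i+2$. We can therefore take $X$ to be $K$ together with the first $k^{O(1)}$ vertices of each corridor.

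### Case 2: the lemma returns a tree with $2k$ leaves

Here $\mathrm{opt}\le3k$. To see this, give unused targets to the tokens that have none, and choose two disjoint $k$-sets of leaves. By Lemma 4, at most $k$ moves take the initial configuration onto the first set, in some order. Likewise, at most $k$ moves take the target configuration onto the second set, and these moves can be reversed. A further $k$ moves along the tree connect the two arrangements.

We now restrict an optimal solution in three steps.

**Step 1: few components.** For every pair of terminals $a,b$, allowing $a=b$, colour red $3k+1$ components of $G-Z$ adjacent to both. Afterwards, for every pair, colour blue $3k$ non-red components adjacent to both. In each case take all such components if there are fewer. This colours $O(k^3)$ components.

A *visit* is a maximal part of a token's whole trajectory that lies in one component of $G-Z$. It is entered from a terminal $a$ and left to a terminal $b$; put $b=a$ if it is never left. Call the visit *long* if the token stops during it, and *short* otherwise. There are at most $3k$ long visits.

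First reroute every short visit to a non-red component through a red component that is adjacent to $a$ and $b$ and contains no stop. There are $3k+1$ candidates, so one exists.

Next consider a long visit to an uncoloured component. There are $3k$ blue components adjacent to $a$ and $b$, and at most $3k-1$ other long visits. So one of these blue components is not visited at all. Transfer the visit there: the token enters and leaves during the same moves as before, and stops once in between. After repeating this, all nonterminal stops lie in coloured components.

**Step 2: components with many leaves.** Apply Lemma 5 with $L=3k$ to each coloured component $C$. Suppose that it returns a tree. For every terminal adjacent to $C$, select one neighbour in $C$. Then choose $k$ unselected leaves $p_1,\dots,p_k$.

The graph $C'=C-\{p_1,\dots,p_k\}$ is connected. It is adjacent to every $p_i$ and to every terminal adjacent to $C$. Replace each long visit of token $i$ to $C$ by a single stop at $p_i$, and route all visits through $C'$. This is valid because $C'$ is now never occupied.

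**Step 3: corridors.** Each remaining coloured component consists of $k^{O(1)}$ vertices and $k^{O(1)}$ corridors. We have therefore found a set $K^*$ of $k^{O(1)}$ vertices and $k^{O(1)}$ disjoint corridors that together contain all stops of some optimal solution. Pack this solution.

By (2), its corridor stops are determined by a sequence of at most $3k$ pairs, each consisting of a corridor and a number in $\{0,\dots,2k\}$. There are $k^{O(k)}$ such sequences. For each one, let $X$ be $K^*$ together with the vertices the sequence describes.

The preprocessing, and the decoding of each sequence, take time $k^{O(1)}(n+m)$. This proves Theorem 2(a). ∎

## 4. Scripts

A *script* on a graph or digraph $H$ has $p$ *agents*. Agent $i$ has an *entry set* $A_i\subseteq V(H)$ and an *exit set* $B_i\subseteq V(H)$. The script specifies a linear order of the $2p$ events $i^+,i^-$, with $i^+$ before $i^-$. Initially $H$ is empty.

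- At $i^+$, the agent *enters*. It follows a path of free vertices starting in $A_i$, and *parks* at the last vertex.
- At $i^-$, the agent *exits*. It follows a path from its parking vertex to $B_i$ that contains no other agent, and disappears.

Paths may consist of a single vertex. Agents do not move at other times. The concatenation of an agent's two paths is its *route*. The script is *feasible* if all its events can be carried out.

The next lemma uses clock gadgets. A different clock gadget appears in [7].

**Lemma 7.** Let $H$ be an undirected graph or an acyclic digraph. Given a script on $H$, one can construct in polynomial time a labelled instance on a graph of the same kind that is a yes-instance if and only if the script is feasible. It has $k,\ell=\Theta(p)$ and $n=|V(H)|+O(p)$.

*Proof for undirected graphs.* Insert an event $i^0$ immediately after each $i^+$, and number the events $1,\dots,3p$. Add a path $c_1\dots c_{3p}$. For each $j<3p$, a *clock token* must go from $c_{j+1}$ to $c_j$.

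For each agent add vertices $s_i,t_i$, a *main token* going from $s_i$ to $t_i$, and a *partner* going from $t_i$ to $s_i$. Join

- $c_{i^+}$ to $s_i$ and all of $A_i$;
- $c_{i^0}$ to $s_i$ and $t_i$;
- $c_{i^-}$ to $t_i$ and all of $B_i$.

Put $\ell=6p-1$.

If the script is feasible, let the main tokens follow it. Move partner $i$ at event $i^0$, and move one clock token between consecutive events. This takes $\ell$ moves.

Conversely, each clock token needs one move and each swapping pair needs three. A solution of length at most $\ell$ attains all these bounds. The clock tokens therefore move in order. Call the period in which $c_j$ is the only clock vertex without a clock token *slot $j$*.

In pair $i$, one token moves once, between the two moves of the other token. All neighbours of $s_i$ and $t_i$ are clock vertices, so this single move passes through $c_{i^0}$ in slot $i^0$. In that slot, clock tokens separate $\{s_i,c_{i^0},t_i\}$ from the rest of the graph. If the other token made either of its moves in this slot, its intermediate position would be $c_{i^0}$, which would block the single move.

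So the other token moves once before slot $i^0$ and once after it. It must be the main token, leaving $s_i$ in slot $i^+$ and reaching $t_i$ in slot $i^-$. It cannot wait on $c_{i^+}$, which a clock token needs, so it waits in $H$. The main tokens therefore execute the script.

*Proof for acyclic digraphs.* Number the events $1,\dots,2p$, and add a *gate* $c_j$ for each. For each agent add vertices $s_i,t_i$, a main token going from $s_i$ to $t_i$, and the arcs
$$s_i\to c_{i^+}\to A_i,\qquad B_i\to c_{i^-}\to t_i.$$
For each $j\le2p$, add the following arcs, where all vertices other than the gates are new:
$$u_j\to c_j\to w_j,\qquad a_j\to u_j\to w_{j+1}\to z_j.$$
Add an *opener* going from $c_j$ to $w_j$, a *closer* going from $u_j$ to $c_j$, and a *relay* going from $a_j$ to $z_j$. Put $\ell=8p$.

The digraph is acyclic, as the following order shows: the $a$'s; the $u$'s and $s$'s; the entry gates; $H$; the exit gates; the $t$'s and $w$'s; the $z$'s.

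If the script is feasible, then for each $j$ in turn, move opener $j$, perform event $j$, move closer $j$, and move relay $j$.

Conversely, the only source–target path of an opener or closer is a single arc, so each moves exactly once. Other tokens can use $c_j$ only in *window $j$*, between the moves of opener $j$ and closer $j$. Relay $j$ passes $u_j$ after closer $j$ has moved. It must then pass $w_{j+1}$ before opener $j+1$ moves. So the windows are disjoint and occur in order.

Main token $i$ must pass both of its gates, so it moves in both windows $i^+$ and $i^-$. The $6p$ other tokens each need a move, so it makes no further moves. Its first move cannot end on its entry gate, which the closer needs, and cannot reach its exit gate, which is occupied. Since $t_i$ must remain reachable, that move ends in $H$. Again the main tokens execute the script. ∎

## 5. The ETH lower bound

By ETH, the sparsification lemma [12] and the usual splitting of variables, satisfiability cannot be decided in time $2^{o(N)}$ for the following formulas: CNF formulas with at most $N$ variables, at most $N$ clauses, at most three literals per clause, and at most three occurrences per variable.

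We reduce such a formula $\varphi$ to $2^{O(N/\log N)}$ scripts, each with $\Theta(N/\log N)$ agents and vertices. The main difficulty is to check $N$ constraints with only $O(N/\log N)$ events. We arrange the constraints at geometrically increasing time scales, so that one agent can check logarithmically many of them. Grouping variables and guessing the multiplicities of values are ideas from Cygan et al. [9].

Assume that $N$ is large. Put
$$R=\lfloor(\log_2N)/25\rfloor,\qquad D=2^R,\qquad q=32^R.$$
Let $K$ be the least power of two with $K\lfloor R/3\rfloor\ge N$, and let $b=4K/q$. Then $K=\Theta(N/\log N)$ and $Rq^4<K$.

### Step 1: a constraint graph

Divide the variables into $K$ groups of size at most $\lfloor R/3\rfloor$, called *left words*. Divide the clauses in the same way into $K$ *right words*. Form a bipartite multigraph on the words with one edge per occurrence. Add dummy edges to make it $R$-regular, and decompose it into perfect matchings with colours $1,\dots,R$.

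Each word takes a value in $\{0,1\}^R$, where bit $r$ belongs to its edge of colour $r$. A value of a left word is *legal* if occurrences of the same variable receive equal bits. A value of a right word is legal if its bits, read as truth values, satisfy its clauses. Thus $\varphi$ is satisfiable exactly when there are legal values such that the ends of every edge of colour $r$ agree in bit $r$.

Assign each word $x$ to a *block* $\beta(x)\in[q]$ so that the following holds:

> For all $r,a,a'$, at most $2K/q^2$ edges of colour $r$ join left block $a$ to right block $a'$.

To find such an assignment, use independent random affine maps $\mathbb F_2^{\log_2K}\to\mathbb F_2^{5R}$ on the two sides. Each colour is a matching, so each count is a sum of $K$ pairwise independent indicators of mean $q^{-2}$. By Chebyshev's inequality, a count is too large with probability at most $q^2/K$. The union bound gives $Rq^4/K<1$. So we can find a suitable pair of maps by trying all $2^{O(\log^2N)}$ pairs.

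Each block has at most $2K/q\le b$ words. Add dummy words so that each side has $2q$ blocks of exactly $b$ words.

For each *type* $(c,c')\in[2q]^2$, create $2K/q^2$ *middle words*, which also take values in $\{0,1\}^R$. Exactly $b$ middle words have any given first coordinate, and likewise for the second coordinate.

We define a graph $\Gamma$ on all $24K$ words, with a constraint on each edge. For each $r$, assign distinct middle words to the edges of colour $r$, giving the edge $xy$ a word $w$ of type $(\beta(x)+3^r,\beta(y)+3^r)$. Put $xw$ and $wy$ into $\Gamma$ as edges of *level* $r$. Each requires that its ends agree in bit $r$ and that its non-middle end has a legal value.

Next, for each $r$ and each $a\le2q-3^r$, consider the level-$r$ edges between left block $a$ and the middle words with first coordinate $a+3^r$. Extend them to a perfect matching between these two sets, using level-$r$ edges whose constraints are always true. Do the same on the right, using second coordinates.

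The graph $\Gamma$ is simple and has maximum degree at most $2R$. Its constraints are satisfiable if and only if $\varphi$ is.

### Step 2: test paths

There are two *passes*, each with times $t=1,\dots,2q$. In the left pass:

- a left word in block $a$ is *active* when $a\le t\le a+3^R$;
- a middle word with first coordinate $c$ is active when $c-3^R\le t\le c$;
- right words are inactive.

The right pass is symmetric. In the relevant pass, a level-$r$ edge from block $a$ has both ends active exactly during $[a,a+3^r]$. Call this interval its *span*.

**Claim A.** At every time, the active words induce a forest in $\Gamma$.

*Proof.* Suppose there is a cycle at time $t$. Take an edge of the cycle of maximum level $r$, with span $[a,a+3^r]$. Within a pass each level is a matching, so both neighbouring edges of the cycle have lower level. The one at the non-middle end gives $t\le a+3^{r-1}$. The one at the middle end gives $t\ge a+3^r-3^{r-1}$. These inequalities are incompatible. ∎

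**Claim B.** The edges of $\Gamma$ can be partitioned into $O(K)$ paths, each of which has all its vertices active at some common time.

*Proof.* Work within one pass. Link each level-$r$ edge to the level-$(r+1)$ edge at its middle end if $r$ is odd, and at its other end if $r$ is even, whenever that edge exists. Every edge has at most one predecessor and one successor, so this partitions the edges into trails.

The span of each edge is contained in the span of its successor. So each trail is entirely active at some time, and by Claim A it is a path.

At most $2qb$ trails end at level $R$. A trail ending at level $r<R$ ends at a word missed by level $r+1$, and there are $3^{r+1}b$ such words on the relevant side. The total is $O(qb+3^Rb)=O(K)$. ∎

Call these paths *test paths*, and assign to each a time at which it is entirely active.

### Step 3: classes of words

Two distinct words *meet* if they are active at the same time of the same pass. Adjacent words meet. Every word meets at most $\Lambda=O(3^Rb)$ others.

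Call a partition of the words *good* if it has the following properties, where $[x]$ denotes the class of $x$.

- **(G1)** Words that meet lie in different classes.
- **(G2)** If $xy\in E(\Gamma)$, and $x'\in[x]$ meets $y'\in[y]$, then $x'=x$ and $y'=y$.

**Claim C.** A good partition with $O(K/D)$ classes can be found in polynomial time.

*Proof.* The partition into singletons is good. Say that two classes *conflict* if they contain words that meet, or if some class contains both a word adjacent to a word of one and a word meeting a word of the other.

Merging two classes that do not conflict clearly preserves (G1). It also preserves (G2). Indeed, up to symmetry, a new violation would have $x$ in one merged class, $x'$ in the other, and $y,y'$ in a common third class. That is a conflict.

Keep merging non-conflicting classes that both have size below $D$. All classes have size below $2D$, so each conflicts with $O(D^2R\Lambda)$ others. At the end, the classes of size below $D$ conflict pairwise. Their number is therefore $O(D^2R\Lambda)$. This is $O(K/D)$, because
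$$D^3R\Lambda=O\bigl(R\,(24/32)^RK\bigr)=O(K).$$
There are at most $24K/D$ other classes. ∎

### Step 4: the scripts

A *profile* specifies, for every class $\alpha$, a multiset of $|\alpha|$ values from $\{0,1\}^R$. The number of profiles is at most $\prod_\alpha2^{|\alpha|+D}=2^{O(K)}$.

For each profile, build a graph $H$ as follows. For each class $\alpha$, create a set $V_\alpha$ of $|\alpha|$ vertices carrying the specified values. For each $xy\in E(\Gamma)$, join $u\in V_{[x]}$ to $v\in V_{[y]}$ whenever their values satisfy the constraint of $xy$.

A *placement* is a bijection $\pi$ from the words to $V(H)$ with $\pi(x)\in V_{[x]}$. It assigns to $x$ the value carried by $\pi(x)$. By (G2), whenever $x$ and $y$ meet,

$$\pi(x)\pi(y)\in E(H)\iff xy\in E(\Gamma)\text{ and }\pi\text{ satisfies its constraint.}\tag{3}$$

In the script, each word is represented by a succession of agents. To *open* $x$ is to let its current representative exit. To *close* $x$ is to let a new representative enter, with entry set $V_{[x]}$ and exit set $V(H)$. The script has four stages.

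1. For each word $x$, a first representative enters, with entry set $V(H)$ and exit set $V_{[x]}$.
2. Each word in turn is opened and immediately closed.
3. The left pass is run, and then the right pass. At each time:
   - open the words that become active;
   - for each test path assigned to this time, with ends $x$ and $y$, a new agent with entry set $V_{[x]}$ and exit set $V_{[y]}$ enters and immediately exits;
   - close the words that are active for the last time in this pass.
4. All representatives exit.

There are $\Theta(K)$ agents and $24K$ vertices.

**If $\varphi$ is satisfiable, some script is feasible.** Choose the profile and a placement $\pi$ corresponding to a satisfying assignment of $\Gamma$. Every representative of $x$ enters, parks and exits at $\pi(x)$. Each test agent follows the image of its test path.

**If some script is feasible, $\varphi$ is satisfiable.** After stage 1, $H$ is full. It is also full just before each opening in stage 2. So the first representative of $x$ can exit only if it sits on a vertex $\pi(x)\in V_{[x]}$, and its successor must take the same vertex. Thus $\pi$ is a placement.

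We claim that every later representative of $x$ also parks at $\pi(x)$. Consider the first failure. At that moment the free vertices are the images of the open words, so the representative of $x$ parks at $\pi(y)$ for some open word $y\ne x$. Words that are open simultaneously meet. By (G1), all other words of $[y]$ are therefore closed, and remain closed until $y$ is closed. Also, $x$ is not opened again in this pass. So $V_{[y]}$ stays full, and the next representative of $y$ cannot enter. This contradiction proves the claim.

Consequently, at each test the free vertices are exactly the images of the active words. By (G1), the test agent travels from $\pi(x)$ to $\pi(y)$. By (3), its route gives an $x$–$y$ walk of satisfied edges among the active words. By Claim A, this walk contains every edge of the test path. By Claim B, all constraints are satisfied.

Finally, apply Lemma 7 to each script. We obtain $2^{O(K)}$ instances with $n,k,\ell=\Theta(K)$. A $2^{o(k\log k)}n^{O(1)}$ algorithm would decide $\varphi$ in time $2^{O(K)+o(K\log K)}=2^{o(N)}$. This proves Theorem 2(b). ∎

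## 6. No polynomial kernel

We give an OR-cross-composition [3] from Vertex Cover. The input consists of $2^h$ instances, each with $\nu$ vertices, $\mu$ edges and budget $\kappa<\nu$. By [3], it suffices to construct in polynomial time an LUTM instance that expresses their OR and has $k+\ell$ polynomial in $\nu+h$. The binary selection scheme is in the spirit of [4].

We build a path $H$ from nested *blocks*. A block of depth $h$ is a path on the $\nu$ vertices of one instance. A block of depth $j-1$ is the concatenation of a left child of depth $j$, a new *centre* vertex, and a right child of depth $j$. The path $H$ is the block of depth 0.

An *unrestricted* agent has entry and exit set $V(H)$. A *sweeper* for a family of blocks has their first vertices as its entry set and their last vertices as its exit set.

Let $F_0$ be the empty sequence of events. Let $F_j=\sigma^+F_{j-1}\,\sigma^-$, where $\sigma$ is a sweeper for all blocks of depth $j$. Each use of $F_j$ has fresh agents. The script is:

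1. For $j=1,\dots,h$, perform $W_j^+\lambda_j^+\rho_j^+F_{j-1}\,\rho_j^-\lambda_j^-$. The *wall* $W_j$ is unrestricted. The agents $\lambda_j$ and $\rho_j$ are sweepers for the left and right children of depth $j$, respectively.
2. Let $\nu-\kappa$ unrestricted *fillers* enter.
3. For $e=1,\dots,\mu$, perform $T_e^+F_hT_e^-$. The entry and exit sets of $T_e$ both consist of the ends of the $e$-th edges of all instances.
4. Let the fillers and walls exit.

The number of agents is polynomial in $\nu+h$.

**Claim D.** Suppose $W_1,\dots,W_j$ are parked at the centres of nested blocks $C_0\supset\dots\supset C_{j-1}$ of depths $0,\dots,j-1$. Then all other agents present throughout an execution of $F_j$ lie in a single block of depth $j$. If $j\ge1$, this block is a child of $C_{j-1}$.

*Proof.* The case $j=0$ is trivial. For $j\ge1$, apply induction to the inner $F_{j-1}$. It places $W_j$, the outer sweeper $\sigma$, and all the agents in question in one block of depth $j-1$. This block must be $C_{j-1}$.

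So $\sigma$ parks in a child $C'$ of $C_{j-1}$. The neighbours of $C'$ in $H$ are centres of its ancestors, and are occupied by walls. The route of $\sigma$ therefore stays in $C'$ and covers all of it. Hence the agents in question lie in the other child. ∎

Suppose the script is feasible. We show by induction that the walls are placed as in Claim D. In round $j$ of stage 1, the claim puts $W_j,\lambda_j,\rho_j$ in one block $C_{j-1}$, nested in the earlier blocks. Its neighbours are occupied by earlier walls. So the routes of $\lambda_j$ and $\rho_j$ cover its two children, and $W_j$ must be at its centre.

In stage 3, Claim D puts $T_e$ and all fillers in one block of depth $h$. There is at least one filler, so this block is the same for every $e$. The walls confine the route of $T_e$ to it. Hence the $\kappa$ vertices of this block without a filler form a vertex cover of the corresponding instance.

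Conversely, suppose some instance has a vertex cover of size $\kappa$. Let $C_0\supset\dots\supset C_h$ be the blocks containing that instance. Park $W_j$ at the centre of $C_{j-1}$, and let $\lambda_j,\rho_j$ sweep its two children. In every copy of an $F_i$, let the sweeper of depth $j$ use the sibling of $C_j$. Put the fillers on the vertices of $C_h$ outside the cover, and let each $T_e$ use a cover vertex of its edge. This executes the script.

Lemma 7 now proves Theorem 2(c). ∎

## 7. Labelled tokens on acyclic digraphs

In Partitioned Subgraph Isomorphism, we are given a pattern graph with $\kappa$ edges and no isolated vertices, and a host graph with one vertex class per pattern vertex. We must choose a vertex in each class so that pattern edges map to host edges. The problem is W[1]-hard in $\kappa$, as it includes Multicoloured Clique. Under ETH it has no $f(\kappa)n^{o(\kappa/\log\kappa)}$ algorithm [2].

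### A system of inequalities

Introduce a variable for each pattern vertex and each pattern edge. Its values are the eligible host vertices or host edges, numbered by integers in $[N]$ for a suitable polynomially bounded $N$.

For each incidence in the pattern, the relevant end of the chosen edge must equal the chosen vertex. Write this equality as two inequalities. We obtain $O(\kappa)$ constraints of the form
$$g_i(z_i)\ge h_i(z_i'),$$
where $z_i,z_i'$ are variables and $g_i,h_i$ are given functions with values in $[N]$.

For each variable $z$, add two trivially true constraints:
$$\mathrm{up}_z:\ z\ge z,\qquad \mathrm{down}_z:\ N+1-z\ge N+1-z.$$
Order the left-hand occurrences of $z$ with $\mathrm{up}_z$ first and $\mathrm{down}_z$ last. Order its right-hand occurrences with $\mathrm{down}_z$ first and $\mathrm{up}_z$ last.

Now let each constraint $i$ choose its own values $a_i$ for $z_i$ and $b_i$ for $z_i'$. Suppose that $g_i(a_i)\ge h_i(b_i)$ for all $i$, and that the values of each variable are nondecreasing along each of its two orders. Then, for each variable,
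$$a_{\rm first}\le a_{\rm last}\le b_{\rm first}\le b_{\rm last}\le a_{\rm first}.$$
So all occurrences of that variable have the same value. This relaxed problem is therefore equivalent to the original one.

### The script

Fix an order of the variables. Let $\prec_X$ order the constraints first by their left-hand variable, and then by the order of its left-hand occurrences.

Create a directed path $X$ on the pairs $(i,a)$, where $a$ is a value of $z_i$. Sort these pairs by variable, then by value, then by occurrence. Chosen vertices $x_i=(i,a_i)$ appear on $X$ in the order $\prec_X$ exactly when the left-hand values of each variable are nondecreasing. Define $\prec_Y$ and a disjoint directed path $Y$ in the same way from the right-hand occurrences.

For each constraint add a directed path $M_i=m_{i,0}\dots m_{i,N+1}$. For all values $a$ of $z_i$ and $b$ of $z_i'$, add an arc from $(i,a)\in X$ to $m_{i,g_i(a)+1}$, and an arc from $m_{i,h_i(b)-1}$ to $(i,b)\in Y$. The resulting digraph $H$ is acyclic.

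Each constraint has five agents:

| Agent | Entry vertex | Exit vertex |
|---|---|---|
| $L_i$ | first of $X$ | last of $M_i$ |
| $R_i$ | first of $M_i$ | last of $Y$ |
| $P_i,Q_i,Q_i'$ | first of $M_i$ | last of $M_i$ |

The script is:

1. The $L_i$ enter in decreasing $\prec_X$ order.
2. Each $Q_i$ enters and immediately exits.
3. The $P_i$ enter.
4. The $L_i$ exit in increasing $\prec_X$ order.
5. The $R_i$ enter in increasing $\prec_Y$ order.
6. The $P_i$ exit.
7. Each $Q_i'$ enters and immediately exits.
8. The $R_i$ exit in decreasing $\prec_Y$ order.

Given a solution of the relaxed problem, park $L_i$ at $x_i=(i,a_i)$, park $R_i$ at $y_i=(i,b_i)$, and park $P_i$ at $m_{i,g_i(a_i)}$. The orders on $X$ and $Y$ make stages 1 and 8 possible. In stage 4, $L_i$ joins $M_i$ after the position of $P_i$. In stage 5, $R_i$ leaves $M_i$ before that position. The other stages are unobstructed, so the script is feasible.

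Conversely, suppose that the script is feasible. The route of $L_i$ follows $X$ to some vertex $x_i=(i,a_i)$ and then follows a final segment of $M_i$. Since $Q_i$ traverses all of $M_i$ while $L_i$ is parked, $L_i$ parks on $X$, at or before $x_i$.

If $i\prec_Xj$, then $L_j$ is parked during both events of $L_i$. Its parking vertex therefore lies after $x_i$, and so does $x_j$. Thus the $x_i$ appear in the order $\prec_X$.

Similarly, the route of $R_i$ follows an initial segment of $M_i$, joins $Y$ at some $y_i=(i,b_i)$, and continues to the end of $Y$. The agent $Q_i'$ forces it to park on $Y$, at or after $y_i$. If $i\prec_Yj$, the route of $R_j$ avoids this parking vertex, so $y_i$ precedes $y_j$.

Finally, $P_i$ is parked while $L_i$ exits and while $R_i$ enters. The first of these paths contains every $m_{i,r}$ with $r>g_i(a_i)$. The second contains every $m_{i,r}$ with $r<h_i(b_i)$. Both avoid $P_i$, so $h_i(b_i)\le g_i(a_i)$. We have obtained a solution of the relaxed problem.

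The script has $\Theta(\kappa)$ agents and is constructed in polynomial time. Lemma 7 gives an equivalent LDTM instance on an acyclic digraph with $k,\ell=\Theta(\kappa)$. This proves Theorem 3. ∎
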